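\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Alexander polynomials and symplectic curves]
{Alexander polynomials and symplectic curves with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K43, 14H50; Secondary 20F36, 14H30}
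\keywords{symplectic curve, Hurwitz curve, Alexander polynomial, braid monodromy}

\begin{abstract}
We show that prescribing the singularity types of a symplectic plane curve does not bound its Alexander polynomial, and we find the exact multiplicity at which boundedness fails. Let $\lambda\ne1$ be a root of unity whose order $n$ is not a prime power. There are irreducible symplectic curves, with only singularities $y^{n+1}=x^{n(n+1)}$, whose Alexander polynomials vanish to arbitrarily high order at $\lambda$. If all singular points have multiplicity at most $m\le n$, the order of vanishing is at most $m+32$.
\end{abstract}

\maketitle

\section{Introduction}

Let $O$ be a point of the complex projective plane $\PP^2$ and let $\pi$ be the projection from $O$ to $\PP^1$. By a {\it symplectic curve} we mean a Hurwitz curve in general position and without negative nodes. This is a compact set $C\subset\PP^2\setminus\{O\}$ with the following properties. Away from finitely many {\it critical points}, $C$ is an oriented surface on which $\pi$ is an orientation preserving local diffeomorphism. Near a critical point, $C$ is a reduced holomorphic curve, having either a simple tangency with the fiber of $\pi$ or a singularity whose tangent cone does not contain the fiber. Such a curve becomes symplectic in the usual sense after a rescaling of the fibers, and every reduced algebraic curve is of this type for a generic $O$. We refer to \cite{KK} for the relation to pseudoholomorphic curves. The curve $C$ is {\it irreducible} if its smooth part is connected.

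Denote by $B_d$ the braid group, by $\sigma_i$ its standard generators and by $T_\mu$ the full twist on the first $\mu$ strands. A curve $C$ of degree $d$ has a braid monodromy factorization
\begin{equation}\label{bm}
T_d=\prod_p\beta_p,
\end{equation}
where $\beta_p$ is a conjugate of the local braid at the critical point $p$. Conversely, every factorization of $T_d$ into conjugates of such local braids comes from a symplectic curve, see \cite{Mo}, \cite{KK}. Set $U=\PP^2\setminus C$. By the Zariski--van Kampen theorem, $\pi_1(U)$ is generated by the meridians $\gamma_1,\dots,\gamma_d$ in a generic fiber, with the relations $\gamma_1\cdots\gamma_d=1$ and $\beta_p(\gamma_i)=\gamma_i$.

The roots of the Alexander polynomial $\Delta_C(t)$ are $d$-th roots of unity. Such a root $\lambda\ne1$ has multiplicity
$$r(C,\lambda)=\dim H^1(U,L_\lambda)\le d-2,$$
where $L_\lambda$ is the rank one local system with monodromy $\lambda$ around $C$, see \cite{L1}, \cite{GK}. If $C$ is irreducible, then $\Delta_C(1)=\pm1$, so the order of a root is not a prime power.

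Libgober asked how large $\Delta_C$ can be for an algebraic curve with nodes and cusps, see \cite{L2}, Problem 2.1. Bounds linear in $d$ were found by Cogolludo-Agust\'in and Libgober \cite{CL} and by Kloosterman \cite{Kl}. For symplectic curves, Awada and Golla \cite{AG} have proved Libgober's divisibility theorems, so the types of the singularities control which roots occur. On the other hand, Greuel and Kulikov \cite{GK} have realized every power of $t^2-t+1$ by an irreducible symplectic curve, and Kulikov \cite{Ku2} has realized every product $P$ of cyclotomic polynomials with $P(1)=1$. Their curves are obtained from \cite{Ku1}, and have singular points whose multiplicities grow with the multiplicities of the roots. This leaves open the symplectic form of Libgober's problem. Related questions on Hurwitz curves with prescribed singularities are raised by Suciu in \cite{Su}, Section 11.

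\begin{question}\label{q}
Fix a root of unity $\lambda$ and an integer $m\geq 2$. Is $r(C,\lambda)$ bounded, independently of the degree, when $C$ runs through the irreducible symplectic curves with singular points of multiplicity at most $m$? Is it bounded if only finitely many types of singularities are allowed?
\end{question}

We answer both parts. Let $n>1$ be the order of $\lambda$, which we may assume is not a prime power. Then the first part has a positive answer {\it if and only if} $m\le n$, and in this case $r(C,\lambda)\le m+32$. The second part has a negative answer, already for the single singularity $y^{n+1}=x^{n(n+1)}$. This is Theorem \ref{main}, our main result. In particular, the multiplicities of all the roots are uniformly bounded when $m\le6$, while for $m=7$ the exponent of $t^2-t+1$ is unbounded, see Corollary \ref{seven}. The unboundedness does not occur for algebraic curves, see Corollary \ref{alg}.

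The examples come from a realization theorem for quotients of curve groups, Theorem \ref{real}, which is proved using an order on braids introduced in Section 2. The upper bound comes from two identities for Hermitian forms and an inequality of Milnor--Wood type, established in Section 4. The last section contains some further examples.

\section{The definition of colourings and of their order}

In this section and the next one we fix an integer $n\ge2$ and a group $G$. Let $\tau=T_{n+1}^n$ be the local braid of the singularity $y^{n+1}=x^{n(n+1)}$.

\begin{definition}
A {\it colouring} is a sequence $c=(c_1,\dots,c_d)$ in $G$ with $c_i^n=1$ for all $i$. The group $B_d$ acts on colourings, $\sigma_i$ replacing $(c_i,c_{i+1})$ by $(c_ic_{i+1}c_i^{-1},c_i)$. Let $\Gamma_c$ be the stabilizer of $c$, and let $\mathcal P_c$ be the monoid generated by the elements of $\Gamma_c$ which are conjugate in $B_d$ to $\sigma_1$ or to $\tau$. For $g,h\in\Gamma_c$ we write $g\succeq h$ if $gh^{-1}\in\mathcal P_c$.
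\end{definition}

The monoid $\mathcal P_c$ is invariant under conjugation by $\Gamma_c$. Hence $\succeq$ is invariant under left and right multiplication, and inequalities can be multiplied. An inequality on a set of consecutive strands stays valid on all the strands. Conjugation by $\gamma\in B_d$ turns an inequality for $c$ into one for $\gamma c$. Finally, a colouring with $c_1\cdots c_d=1$ defines a morphism $\pi_1(U)\to G$ exactly when all the factors in \eqref{bm} lie in $\Gamma_c$.

A {\it cable} is a set of $n$ consecutive strands of the same colour. The full twist $t_A$ on a cable $A$ satisfies $t_A\succeq1$. A colouring is {\it cabled} if $d=nN$ and the strands are divided into $N$ cables. Replacing every strand of a braid in $B_N$ by $n$ parallel strands gives a {\it cabled braid}. Since the product of the colours along a cable is $1$, a cabled braid just permutes the colours of the cables. A {\it crossing} $X_{AB}$ is the cabled braid obtained from a conjugate of $\sigma_1^2$ which links the strands corresponding to $A$ and $B$. It belongs to $\Gamma_c$.

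Suppose that $A$ and $B$ are the first two cables, with colours $a$ and $b$. In the braid
$$x=T_{n+1}t_A^{-1}$$
the first strand of $B$ goes once around $A$. As $T_{n+1}$ conjugates the first $n+1$ colours by their product $a^nb=b$, the braid $x$ changes the colour of $A$ to $bab^{-1}$ and keeps all the other colours. It commutes with $t_A$.

\begin{lem}\label{cross}
For a cabled colouring one has $X_{AB}\succeq t_A^{-n}t_B^{-n}$. If $A$ and $B$ have the same colour, then $X_{AB}\succeq1$.
\end{lem}

\proof
Conjugating by a cabled braid, we may assume that $A,B$ are the first two cables and that $X_{AB}=T_{2n}t_A^{-1}t_B^{-1}$. This is a positive word in $\sigma_1,\dots,\sigma_{2n-1}$, which proves the second claim.

In $B_{n+1}$ one has $T_{n+1}=(\sigma_1^2\sigma_2\cdots\sigma_n)^n$. Replace the first strand by $n$ parallel strands and set $y=\sigma_{n+1}\cdots\sigma_{2n-1}$. The identity becomes
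$$X_{AB}t_B=(xy)^n=x^n\,(x^{1-n}yx^{n-1})\cdots(x^{-1}yx)\,y.$$
The powers of $x$ do not change the colour of $B$. So each $x^{-j}yx^j$ is a product of conjugates of $\sigma_1$ lying in $\Gamma_c$. Moreover $x^n=\tau t_A^{-n}$, and $\tau\in\Gamma_c$ because $b^n=1$. Thus $X_{AB}\succeq t_A^{-n}t_B^{-1}\succeq t_A^{-n}t_B^{-n}$.
\endproof

The next move is familiar from the theorem of Conway and Parker, see the appendix of \cite{FV}.

\begin{lem}\label{recol}
Let $A\ne B$ be cables of a cabled colouring, with colours $a$ and $b$. There is a pure braid which changes the colour of $A$ to $bab^{-1}$, keeps the other colours, and commutes with $t_E$ for every cable $E\ne B$.
\end{lem}

\proof
Conjugate $x$ by a cabled braid which brings $A$ and $B$ to the first two places.
\endproof

\section{Symplectic curves with a single type of singularity}

Lemma \ref{cross} says that a crossing costs a bounded number of twists of its two cables. We show now that the full twist on $N$ cables can supply a number of twists which is quadratic in $N$.

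\begin{prop}\label{surplus}
Let $a,b\in G$ satisfy $a^n=b^n=1$ and be conjugate in the subgroup $\langle a,b\rangle$. Let $s\ge3$ and $N=(n+1)s$. Consider a colouring by $N$ cables with colours in $\{a,b\}$, and a cable $A$ such that both colours occur among the other cables. Then
$$T_{nN}\succeq t_A^{s^2}.$$
\end{prop}

\proof
The curve defined by $f=(yz^{s-1}-x^s)^n-y^{ns}$ is a union of $n$ smooth curves of degree $s$. Any two of them meet only at $p=(0:0:1)$, so the local braid at $p$ is $T_n^{s^2}$. Let $h$ be a generic form of degree $s$ and let $u_0\in\C$ be generic. Choose a generic center $O$ and a generic fiber $F$ close to $p$. Then choose a very small disc $D_0$ around $u_0$ and generic points $u_1,\dots,u_n\in D_0$. The algebraic curve
$$C':\ f\prod_{j=1}^n(f-u_jh^n)=0$$
has degree $nN$. Its singular points other than $p$ are the points $f=h=0$. At each of them there are $n+1$ smooth branches with pairwise contact $n$, so the local braid is $\tau$.

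Map $\pi_1(\C\setminus\{0,u_1,\dots,u_n\})$ to $G$ by sending a meridian of $0$ to $b$, and standard meridians of the points $u_j$ in $D_0$ to $a$. Then $\partial D_0$ goes to $1$ and a meridian of $\infty$ goes to $b^{-1}$. Compose with the morphism induced by $\phi=f/h^n$. A meridian of $h=0$ is killed, since $b^n=1$, and we obtain a morphism $\pi_1(\PP^2\setminus C')\to G$.

The set $F\cap\phi^{-1}(D_0)$ consists of $ns$ disjoint discs, each mapped isomorphically onto $D_0$. A further small disc in $F$ contains the $n$ points of $C'$ close to $p$. Loops in $F$ avoiding $\phi^{-1}(D_0)$ are mapped into $\langle b\rangle$. So, in a basis of meridians adapted to these discs, we get a cabled colouring $c'$ with $s$ cables of colour $b$ and $ns$ cables with colours of the form $b^jab^{-j}$. The points close to $p$ form a cable $A'$ of colour $b$. The factorization \eqref{bm} for $C'$ shows that
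$$T_{nN}\succeq t_{A'}^{s^2}\quad\text{for the colouring }c'.$$

As $T_{nN}$ is central, this inequality survives permutations of the cables, as well as the moves of Lemma \ref{recol} with $B\ne A'$. Keep fixed a cable of colour $b$ different from $A'$, and use it to give the colour $a$ to one of the $ns$ cables. Using these two cables we can conjugate the colour of any other cable, including $A'$, by any element of $\langle a,b\rangle$. Each of these colours can therefore be made equal to $a$ or to $b$, as we wish. A permutation of the cables completes the proof.
\endproof

\begin{thm}\label{real}
Let $G$ be generated by $g_0,g_1,\dots,g_r$, where $r\geq 1$, $g_0^n=1$ and each $g_i$ is conjugate to $g_0$ in $\langle g_0,g_i\rangle$. Then there is an irreducible symplectic curve $C$, all of whose singularities are of type $y^{n+1}=x^{n(n+1)}$, and a surjection $\pi_1(\PP^2\setminus C)\to G$ sending the meridians to conjugates of $g_0$.
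\end{thm}

\proof
Set $s=4n(n+1)r$, $N=(n+1)s$ and $d=nrN$. Let $c$ be the colouring formed by $r$ consecutive blocks of $N$ cables, where the $i$-th block has two {\it marked} cables of colour $g_i$ and $N-2$ {\it plain} cables of colour $g_0$.

\medskip
\noindent{\it Step 1. A power of $T_d$ lies in $\mathcal P_c$.}
The full twist $T_d$ is the product of the full twists $T^{(i)}$ on the blocks and of one crossing $X_{AB}$ for each pair of cables in different blocks. Set $w_A=nrN$ if $A$ is marked and $w_A=2nr$ if $A$ is plain. By Lemma \ref{cross} the crossings of two plain cables cost nothing, and
$$T_d\succeq\prod_iT^{(i)}\prod_At_A^{-w_A}.$$
The factors on the right commute. The sum $w$ of the $w_A$ over one block satisfies $w<4nrN=s^2$. Proposition \ref{surplus} gives $T^{(i)}\succeq t_A^{s^2}$ for every cable $A$ of the $i$-th block; this is the reason for having two marked cables. Use this inequality $w_A$ times for each $A$. We get
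\begin{equation}\label{pos}
T_d^{w}\succeq\prod_At_A^{s^2w_A}\prod_At_A^{-ww_A}\succeq\prod_At_A\succeq\sigma_1.
\end{equation}

\medskip
\noindent{\it Step 2. The factorization can be made transitive.}
The image of $\Gamma_c$ in the symmetric group $S_d$ contains all the permutations of the strands of the plain cables. By Lemma \ref{recol}, a pure braid exchanges the colours of a given marked cable and of a plain cable. Exchanging next the cables themselves, we get an element of $\Gamma_c$. These permutations generate $S_d$.

Since $T_d$ is central, \eqref{pos} gives $T_d^w\succeq\gamma\sigma_1\gamma^{-1}$ for all $\gamma\in\Gamma_c$. Multiplying $d-1$ such inequalities, with $k=(d-1)w$, we write $T_d^k$ as a product of generators of $\mathcal P_c$ whose permutations generate $S_d$.

\medskip
\noindent{\it Step 3. Passage to the plane.}
We insert this factorization into a pencil, in the spirit of \cite{Ku1} and \cite{Su}. For distinct nonzero $u_1,\dots,u_d$ consider the curve
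$$C'':\ \prod_{j=1}^d(y^k-z^k-u_jx^k)=0$$
with a generic projection. Its $d$ components are smooth. It has $k$ singular points, each with local braid $T_d^k$.

The product of the colours in $c$ is $1$, so $c$ defines a surjection $\pi_1(\PP^1\setminus\{u_1,\dots,u_d\})\to G$. Pull it back by $\psi=(y^k-z^k)/x^k$. This gives a colouring $c''$ of $kd$ strands, with product $1$, fixed by the braid monodromy of $C''$. In a fiber close to a singular point, $\psi$ maps a small disc containing the $d$ nearby points of $C''$ homeomorphically onto a disc containing all the $u_j$. Hence, in a suitable basis and up to conjugation in $G$, the colouring of this small disc is $c$.

Replace the braid of each singular point of $C''$ by the corresponding conjugate of the factorization in Step 2. We obtain a factorization of $T_{kd}$ into conjugates of $\sigma_1$ and $\tau$, all fixing $c''$. Let $C$ be a symplectic curve realizing it. It has the required singularities, and $c''$ gives the surjection. The tangencies of $C''$ connect the $k$ strands of each of its components, and the new factors connect the $d$ components. Hence $C$ is irreducible.
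\endproof

\section{Properties of the Hermitian forms attached to a curve}

Let $C$ be a symplectic curve of degree $d\ge3$, possibly reducible, and let $n\ge2$ divide $d$. Let $\theta\in(0,1)$ be a fraction with exact denominator $n$. For a cyclic cover of degree $n$, the subscript $\theta$ indicates the eigenspace in cohomology for the eigenvalue $\lambda=e^{2\pi i\theta}$. Let $\tilde U\to U$ be the cover defined by sending all meridians to $1\in\Z/n$, and set $V_\theta=H^1(\tilde U,\C)_\theta$. These spaces are Galois conjugate and have dimension $r(C,\lambda)$.

Let $\Sigma_\mu$ be the smooth projective model of $w^n=f(x)$, where $f$ has $\mu$ simple roots. The space $H^1(\Sigma_\mu)_\theta$ has a basis formed by the forms $x^jdx/f^{1-\theta}$ with $0\le j<(1-\theta)\mu-1$ and the conjugates of the forms $x^jdx/f^{\theta}$ with $0\le j<\theta\mu-1$, see \cite{Mc}. So the Hermitian form $\frac in\int v\wedge\bar v$ has signature
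\begin{equation}\label{sign}
\bigl(\lceil(1-\theta)\mu\rceil-1,\ \lceil\theta\mu\rceil-1\bigr).
\end{equation}
A class in this space is determined by its restriction over a disc containing the roots of $f$, punctured at these roots.

The first result is a form of the local divisibility theorem, due to Libgober \cite{L1} for algebraic curves and to Awada and Golla \cite{AG} for symplectic ones. We prove the form we need, following the pattern of Nori's weak Lefschetz theorem \cite{No}.

\begin{prop}\label{local}
A class in $V_\theta$ which vanishes over a small ball around each singular point of $C$ is zero.
\end{prop}

\proof
Otherwise there is a nonzero such class defined over $\Q(\lambda)$. It gives an affine action of $\pi_1(U)$ on $\Q(\lambda)$ with no fixed point, in which the meridians have linear part different from $1$. The local fundamental group at any point of $C$ has exactly one fixed point. Reducing modulo a suitable prime, we get an action on a finite field with the same properties.

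The local fixed points define a section of the associated finite cover of $U$ over $\mathcal N\setminus C$, where $\mathcal N$ is a regular neighbourhood of the connected set $C$. The component of the cover containing this section has degree $\nu\ge2$. Complete it to a branched cover of $\PP^2$ and resolve the singularities. By the main theorem of \cite{GK}, the resulting closed $4$-manifold $W$ is symplectic. It contains a copy of $\mathcal N$.

In this copy, replace the singularities of $C$ by their Milnor fibers. We get a connected surface $S$ with $S^2=d^2$ and, by \eqref{bm} and the Riemann--Hurwitz formula, $\chi(S)=2d-d(d-1)$. The class $[S]$ and the pull-back of $[C]$ minus $[S]$ are orthogonal, with squares $d^2$ and $(\nu-1)d^2$. Hence $b^+(W)\ge2$. By Taubes \cite{Ta}, $W$ has a nonzero Seiberg--Witten invariant, and the adjunction inequality \cite{KM} gives $-\chi(S)\ge S^2$. This says $d^2-3d\ge d^2$, a contradiction.
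\endproof

Choose $k$ such that all the braids $\beta_p^k$ are pure. Blow up $O$ and pull back the resulting ruled surface by a cyclic cover of $\PP^1$ of degree $k$, totally ramified over the critical values. Near the point over a critical point $p$, the preimage of $C$ is a union of $m_p$ holomorphic sections. Here $m_p$ is the multiplicity of $p$ if $p$ is singular, and $m_p=2$ if $p$ is a tangency. Blow up until these sections are disjoint, and call the resulting $4$-manifold $X$.

We denote by $q$ the centers of these last blow-ups, and by $m_q\ge2$ the number of sections through $q$. In a nearby fiber these sections lie in a small disc $D_q$. The discs over $p$ are nested or disjoint, and $\beta_p^k$ is the product of the full twists on them. If $p$ is singular, the first $k$ discs contain all the $m_p$ points, since the fiber is not in the tangent cone. If $p$ is a tangency, there are $k/2$ discs. Comparing exponent sums in \eqref{bm} gives
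\begin{equation}\label{exp}
\sum_qm_q(m_q-1)=kd(d-1).
\end{equation}

Identities like the following ones are known for elliptic threefolds as anomaly equations, see \cite{Pa}; compare also the use of intersection theory in \cite{LZ}.

\begin{prop}\label{ident}
The restrictions of $v\in V_\theta$ over a generic fiber and over the disc $D_q$ extend to classes on $\Sigma_d$ and on $\Sigma_{m_q}$. Let $\delta(v)$ and $P_q(v)$ be their Hermitian squares. Then
$$\sum_qP_q(v)^2=k\,\delta(v)^2\quad\text{and}\quad\sum_qm_qP_q(v)=kd\,\delta(v).$$
\end{prop}

\proof
The preimage of $C$ in $X$ is a normal crossing divisor, formed by the strict transform $B$ and by the exceptional curves over the points $q$. Let $Y\to X$ be the cyclic branched cover induced by $\tilde U$, and let $Z\subset Y$ be the preimage of this divisor. The space $Y$ has only cyclic quotient singularities, so Poincar\'e duality gives an exact sequence, with complex coefficients,
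$$0\to H^1(Y)\to H^1(Y\setminus Z)\to H_2(Z)\to H_2(Y).$$
The deck group fixes the preimage of $B$ pointwise. So its nontrivial eigenspaces in $H_2(Z)$ lie in the span of the exceptional components. The intersection form is negative definite on this span, which therefore injects into $H_2(Y)$. It follows that the pull-back of $v$ extends uniquely to $Y$.

The real invariant class $i\,v\cup\bar v$ is the pull-back of a class $\xi\in H^2(X,\R)$. We have $\xi^2=0$, because $v\cup v=0$. We have $\xi\cdot B=0$, because the deck group acts trivially over $B$. We also have $\xi\cdot E=0$ for the section $E$ lying over $O$, because $v$ comes from $\tilde U$.

The singular fibers of $X$ are reduced trees of spheres. The total transform $e_q$ of the exceptional curve of $q$ is the part of such a tree on one side of a node. It is homologous to the sphere formed by $D_q$ and the vanishing disc of this node. The preimage of this sphere in $Y$ is the image of an equivariant map $\Sigma_{m_q}\to Y$. This gives the required extension, and shows that $\xi\cdot e_q=P_q(v)$. Similarly $\xi\cdot F=\delta(v)$ for a fiber $F$.

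Let $\ell$ be the pull-back of the class of a line. The classes $\ell$, $F$ and $e_q$ form a basis of $H^2(X,\R)$, with $\ell^2=k$, $\ell\cdot F=F\cdot E=1$ and $\ell\cdot E=e_q\cdot E=0$. Hence
$$\xi=\delta(v)\ell-\sum_qP_q(v)e_q,\qquad B=d\ell-\sum_qm_qe_q.$$
The two identities are now $\xi^2=0$ and $\xi\cdot B=0$.
\endproof

The group $B_d$ acts by isometries on $H=H^1(\Sigma_d)_\theta$, through the lifts which are the identity over a neighbourhood of infinity. We use the classical rotation number on an indefinite unitary group, compare \cite{BG}, and \cite{GG} for its relation to signatures of braids. Set
$$R(\mu)=\sum_{j\ge1}\max(\theta\mu-j,0).$$

\begin{prop}\label{rot}
Assume $\theta<1/2$. There is a class function $\rot:B_d\to\R$, additive on commuting elements, such that $\rot(T_\mu)=R(\mu)$ for $1\le\mu\le d$ and
\begin{equation}\label{defect}
|\rot(gh)-\rot(g)-\rot(h)|\le\tfrac12\rank\bigl((h-1)|H\bigr).
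\end{equation}
\end{prop}

\proof
If $H$ is positive definite, then $\theta d=1$ and we take $\rot=0$. Otherwise write isometries in block form for an orthogonal splitting $H=H_+\oplus H_-$ into definite parts. Then
$$(gh)_{--}=g_{--}(1+K)h_{--},\qquad K=g_{--}^{-1}g_{-+}h_{+-}h_{--}^{-1},$$
where $\|K\|<1$ and $\rank K\le\rank(h-1)$. The expression $\varphi(g)=\frac1{2\pi}\arg\det g_{--}$ is a continuous real function on an infinite cyclic covering group of the unitary group of $H$, with $\varphi(1)=0$. The eigenvalues of $1+K$ have positive real part, so
$$|\varphi(gh)-\varphi(g)-\varphi(h)|\le\tfrac14\rank(h-1).$$
Put $\rot(g)=\lim\varphi(g^j)/j$. Like every homogeneous quasimorphism, this is a class function, additive on commuting elements. Moreover $|\varphi(h)-\rot(h)|\le\frac14\rank(h-1)$. Writing $(gh)^j$ as $g^j$ times $j$ conjugates of $h$ gives \eqref{defect}.

If $g$ preserves a maximal negative subspace, then $e^{2\pi i\rot(g)}$ is its determinant there. If $g$ is a transvection, then $\rot(g)\in\Z$, since the one-parameter group $g^t$ is conjugate to $g^{2t}$.

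The action of $B_d$ lifts to the covering group, because $H^2(B_d,\Z)=0$ by \cite{Ar}. The generator $\sigma_1$ is a complex reflection in a positive line, so $\rot(\sigma_1)\in\Z$. We choose the lift for which $\rot(\sigma_1)=0$.

We recall from \cite{Mc} how $T_\mu$ acts. If $\theta\mu\in\Z$, it is a transvection or the identity. If $\theta\mu\notin\Z$, it is multiplication by $e^{2\pi i\epsilon\theta\mu}$ on a subspace isometric to $H^1(\Sigma_\mu)_\theta$ and the identity on the orthogonal complement. The sign $\epsilon=\pm1$ depends only on conventions, and we replace $\rot$ by $\epsilon\rot$. In both cases \eqref{sign} gives $\rot(T_\mu)\equiv R(\mu)\bmod\Z$.

By the lantern relation, $T_{\mu+1}T_{\mu-1}=gg'h$ for $2\le\mu<d$, where $g,g'$ are conjugate to $T_\mu$, $h$ is conjugate to $\sigma_1^2$, and all three commute with the left hand side. Applying \eqref{defect} to $g'h$ we obtain
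$$|\rot(T_{\mu+1})-2\rot(T_\mu)+\rot(T_{\mu-1})|\le\tfrac12.$$
The corresponding second difference of $R$ lies in $[0,\theta]$. Being congruent modulo $\Z$, the two second differences are equal. Both functions vanish for $\mu=1,2$, so they coincide.
\endproof

\section{Local multiplicities and global multiplicities}

Question \ref{q} can now be answered.

\begin{thm}\label{main}
Let $\lambda$ be a root of unity of order $n\ge2$.

\noindent (i) If $n$ is not a prime power, then for every $r$ there is an irreducible symplectic curve $C$ with $r(C,\lambda)\ge r$, all of whose singularities are of type $y^{n+1}=x^{n(n+1)}$, and hence of multiplicity $n+1$.

\noindent (ii) If $C$ is a symplectic curve whose singular points have multiplicity at most $m$, where $2\le m\le n$, then $r(C,\lambda)\le m+32$.
\end{thm}

\proof
We start with (i). Let $v_0=0$ and let $v_1,\dots,v_r$ be the standard basis of $\Z[\lambda]^r$. Let $G$ be generated by the affine maps $g_i(z)=v_i+\lambda(z-v_i)$, which have order $n$. The group $\langle g_0,g_i\rangle$ contains the translations by $(1-\lambda)\Z[\lambda]v_i$. As $n$ is not a prime power, $1-\lambda$ is a unit. So this group contains the translation by $v_i$, which conjugates $g_0$ to $g_i$.

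Take the curve $C$ given by Theorem \ref{real}. A nonzero linear form on $\C^r$ yields an affine action of $\pi_1(U)$ on $\C$ with no fixed point, in which the meridians have linear part $\lambda$. This defines an injective linear map $(\C^r)^*\to H^1(U,L_\lambda)$, and (i) follows.

We turn to (ii), and write $r=r(C,\lambda)$. We may assume $r>0$, so that $d\ge3$ and $n$ divides $d$.

\medskip
\noindent{\it Step 1. The form $\delta$ is nondegenerate.}
Take first $\theta=1/n$. Since $m_q\le n$, the spaces $H^1(\Sigma_{m_q})_\theta$ are positive definite by \eqref{sign}. If $\delta(v)=0$, Proposition \ref{ident} gives $P_q(v)=0$ for all $q$, so $v$ vanishes over every $D_q$. The meridians in the first disc over $p$ generate the local fundamental group at $p$. Hence $v=0$ by Proposition \ref{local}. The cup product is defined over $\Q$, so by Galois conjugation $\delta$ is nondegenerate on every $V_\theta$.

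Let $\theta_0$ be the largest fraction not exceeding $1/2$ with exact denominator $n$. Suppose that $\delta$ is indefinite on $V_{\theta_0}$. Each $P_q$ vanishes on the null cone of $\delta$, and is therefore a multiple of $\delta$. Not all of these multiples are zero, so $r=\rank P_q\le m-1$ for some $q$. We may thus assume that $\delta$ is positive definite on $V_\theta$, where $\theta$ is $\theta_0$ or $1-\theta_0$.

\medskip
\noindent{\it Step 2. Averaging.}
Let $n_q$ be the positive index of $P_q$, and set
$$j_q=m_q-1-n_q,\qquad G_q=\frac{m_qj_q}{m_q-j_q}.$$
By \eqref{sign} we have $j_q\ge\lfloor\theta m_q\rfloor$. Regard $P_q$ as a Hermitian matrix in an orthonormal basis for $\delta$. As in the proof of the Welch bound \cite{We}, average Proposition \ref{ident} over the unit sphere. This gives
$$\sum_q\bigl((\tr P_q)^2+\tr P_q^2\bigr)=kr(r+1),\qquad\sum_qm_q\tr P_q=kdr.$$
If $\tr P_q>0$, then $n_q>0$ and $\tr P_q^2\ge(\tr P_q)^2/n_q$. The Cauchy--Schwarz inequality, applied to the terms with positive trace, yields
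$$\frac{kd^2r}{r+1}\le\sum_q\frac{m_q^2n_q}{n_q+1}=\sum_q\bigl(m_q(m_q-1)-G_q\bigr).$$
By \eqref{exp} this means
\begin{equation}\label{upper}
d+\frac1k\sum_qG_q\le\frac{d^2}{r+1}.
\end{equation}
If $\theta\ge1/2$, then $j_q\ge(m_q-1)/2$ and $G_q\ge m_q(m_q-1)/(m+1)$. In this case \eqref{exp} and \eqref{upper} give $r<m$. Assume from now on that $\theta=\theta_0<1/2$.

\medskip
\noindent{\it Step 3. A lower bound for $\sum G_q$.}
We have $k\rot(\beta_p)=\sum R(m_q)$, the sum being over the points $q$ over $p$. Applying Proposition \ref{rot} to \eqref{bm} we get
\begin{equation}\label{mw}
kR(d)\le\sum_qR(m_q)+\frac k2\sum_p\rank(\beta_p-1).
\end{equation}
Let $D_q$ be a disc containing all the $m_p$ points near $p$. The braid $\beta_p$ fixes the image of $V_\theta$ in $H$, and also the classes which vanish over the punctured disc $D_q$. The eigenspace over this punctured disc has dimension $m_q-1$, and the image of $V_\theta$ in it has dimension at least $n_q$. Hence $\rank(\beta_p-1)\le j_q$.

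A singular point has at least $k$ such discs, so it contributes at most $\sum(R(m_q)+j_q/2)$ to the right hand side of \eqref{mw}. At a tangency the local group is generated by one meridian, so $P_q=0$ and $G_q=2$. Since $R(2)=0$, its contribution is at most $k/2=\frac12\sum G_q$. It follows that $kR(d)\le M\sum_qG_q$ for any $M\ge1/2$ such that
\begin{equation}\label{M}
R(m_q)+j_q/2\le MG_q\quad\text{for all }q.
\end{equation}
As $R(d)=\theta d(\theta d-1)/2$, the inequality \eqref{upper} then gives
\begin{equation}\label{rM}
r+1<2M/\theta^2.
\end{equation}

\medskip
\noindent{\it Step 4. The constants.}
Set $j=\lfloor\theta m_q\rfloor$, so that $R(m_q)=j(\theta m_q-(j+1)/2)$. If $R(m_q)=0$, then \eqref{M} holds with $M=1/2$, because $G_q\ge j_q$. Otherwise $j_q\ge j\ge1$, and
\begin{align*}
\frac{R(m_q)+j_q/2}{G_q}&=\Bigl(\frac{R(m_q)}{j_q}+\frac12\Bigr)\frac{m_q-j_q}{m_q}
\le\Bigl(\theta m_q-\frac j2\Bigr)\frac{m_q-j}{m_q}\\
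&<\frac{(\theta m_q+1)((1-\theta)m_q+1)}{2m_q}\le\frac{\theta(1-\theta)m}{2}+\frac34.
\end{align*}
Taking the last expression for $M$ in \eqref{rM}, we find
\begin{equation}\label{final}
r+1<\frac{1-\theta}{\theta}\,m+\frac3{2\theta^2}.
\end{equation}
We have $\theta=(n-e)/2n$, where $e=1$ for $n$ odd, $e=2$ for $n\equiv0\bmod4$ and $e=4$ for $n\equiv2\bmod4$. Since $m\le n$, the right hand side of \eqref{final} is at most $m+e/\theta+3/(2\theta^2)$. If $n\ne6$, then $\theta$ is at least $1/3$, $1/4$ and $3/10$ in the three cases, and so $r+1<m+32$. If $n=6$, then all the $R(m_q)$ vanish and we may take $M=1/2$. Then \eqref{rM} gives $r\le34\le m+32$.
\endproof

\begin{cor}\label{seven}
If $C$ is an irreducible symplectic curve with singular points of multiplicity at most $6$, then every root of $\Delta_C$ has multiplicity at most $38$. For every $r$, there is an irreducible symplectic curve with only singularities $y^7=x^{42}$ whose Alexander polynomial is divisible by $(t^2-t+1)^r$.
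\end{cor}

\proof
The smallest integer $n>1$ which is not a prime power is $6$.
\endproof

\begin{cor}\label{alg}
If $r>5n+57$, the curves in Theorem \ref{main} (i) are not mapped to algebraic curves by any homeomorphism of $\PP^2$.
\end{cor}

\proof
Suppose that $C$ is algebraic, with singular points of multiplicity at most $m$, and no condition relating $m$ and $n$. The sum of the spaces $V_\theta$ embeds in $H^1(\Sigma_d)$ as a Hodge substructure, so $\delta$ is nondegenerate. Up to \eqref{final}, the proof above used the assumption $m\le n$ only to obtain this nondegeneracy. As $\theta_0\ge1/6$, we get $r(C,\lambda)\le5m+52$. Now take $m=n+1$, and recall that the multiplicity of a plane curve germ is a topological invariant.
\endproof

\section{Further examples}

Theorem \ref{real} can also treat several roots at the same time.

\begin{ex}
Let $P=\Phi_{n_1}\cdots\Phi_{n_r}$ be a product of cyclotomic polynomials with $P(1)=1$, repetitions being allowed. Let $\lambda_i$ be a root of $\Phi_{n_i}$ and let $n$ be a common multiple of the $n_i$. Form the group $G=(\bigoplus_i\Z[\lambda_i])\rtimes\Z/n$, where the generator $g_0$ of $\Z/n$ acts by $\lambda_i$ on the $i$-th summand. Let $g_i$ be the conjugate of $g_0$ by the element $1$ of this summand. The proof of Theorem \ref{main} (i) shows that $P$ divides the Alexander polynomial of an irreducible symplectic curve with only singularities $y^{n+1}=x^{n(n+1)}$. This singularity depends on the set of roots of $P$, but not on their multiplicities.
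\end{ex}

\begin{ex}
Take $n=2$ and $G=(\Z/3)^r\rtimes\{\pm1\}$. Any two distinct involutions in $G$ generate a copy of $S_3$, so Theorem \ref{real} applies. We get irreducible symplectic curves with only triple points $y^3=x^6$ whose groups need arbitrarily many generators. By Theorem \ref{main} (ii), the roots of their Alexander polynomials have multiplicity at most $35$.
\end{ex}

\begin{rk}
A union of $m$ concurrent lines has Alexander polynomial $(t-1)(t^m-1)^{m-2}$. So the bound in Theorem \ref{main} (ii) is optimal up to the additive constant, which we do not claim to be sharp. Roots of prime power order $n$ occur only for reducible curves. Part (ii) applies to them, but our construction does not, and we do not know whether their multiplicities are bounded when $m>n$.
\end{rk}

\end{document}
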